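\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\codim}{codim}
\def\F{\mathcal{F}}
\def\cO{\mathcal{O}}
\def\cH{\mathcal{H}}
\def\Fp{\mathbb{F}_p}

\title[A spectral curve for the ramification of a sheaf]{A spectral curve for the ramification of an $\mathbb{F}_{\ell}$-sheaf on a rigid curve}
\author{Claude}
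\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F$ be an \'etale $\mathbb{F}_\ell$-sheaf of rank $n$, possibly with finitely many singular points, on a smooth affinoid or projective curve $X$ over a non-archimedean field of residue characteristic $p\neq\ell$. We construct a single polynomial of degree $n$ whose roots give, at every point of type $2$ of $X$, all the Abbes-Saito slopes of $\F$ and the $p$-th powers of all its refined Swan conductors. Its coefficients are global pluricanonical forms, regular wherever $\F$ is lisse. This yields a closed formula for the Swan conductor on the whole curve, and strengthens Bah's theorems on its variation along concentric discs and annuli. The $p$-th powers are not needed if $n\leq 2$ or if the monodromy group has a normal Sylow $p$-subgroup.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

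\subsection{}\label{setting}
Let $K$ be an algebraically closed field, complete for a nontrivial non-archimedean absolute value, with residue characteristic $p>0$. We fix a prime $\ell\neq p$, an algebraic closure $\Lambda$ of $\mathbb{F}_\ell$ and a nontrivial character $\psi:\Fp\to\Lambda^\times$. A \emph{curve} is a smooth connected rigid curve over $K$ which is affinoid or projective. We work with its Berkovich points.

A sheaf $\F$ of rank $n$ on a curve $X$ will be given by a finite, generically \'etale Galois cover of curves $f:Y\to X$, of group $G$, and a faithful $\Lambda$-representation $V$ of $G$ of dimension $n$. We write $Z\subset X(K)$ for the branch locus. After extension of scalars, this includes every lisse sheaf with coefficients in a finite field of characteristic $\ell$, either on $X$ \cite[2.10]{deJong} or on a Zariski open subset of a projective algebraic curve.

\subsection{}\label{invariants}
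A point $x\in X$ of type $2$ corresponds to a component of the special fiber of a model of $X$. It has a smooth projective residue curve $C_x$, and it defines a norm $\|\cdot\|_x$ on pluricanonical forms (\ref{kahler}). We write $\alpha\approx\beta$ if $\|\alpha-\beta\|_x<\|\beta\|_x$.

Logarithmic ramification theory \cite{AS,Hu} attaches to $\F$ its \emph{slopes} $s_1(x)\geq\dots\geq s_n(x)\geq 0$. Each positive slope comes with a \emph{refined Swan conductor} $\omega_k(x)$. This is a differential form of norm $e^{s_k(x)}$, defined up to $\approx$ over a finite extension of the completed residue field $\cH(x)$. We put $\omega_k(x)=0$ if $s_k(x)=0$. The Swan conductor is $\sw(\F,x)=\sum_k s_k(x)$, and the characteristic cycle $\CC_x(\F)$ is the reduction of the product of the nonzero $\omega_k(x)$. We define these invariants by explicit formulas which make sense for every $K$ (\ref{spectrum}). They agree with those of Abbes and Saito when the data come from a discretely valued field (\ref{comparison}).

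\subsection{}\label{history}
For a lisse sheaf on the unit disc over a discretely valued field, Bah \cite[Theorem 1.9]{Bah1} studied $\sw(\F,\cdot)$ on the ray formed by the discs centered at the origin. He proved that it is continuous and piecewise linear with integer slopes, and computed its derivative from the characteristic cycle. He later obtained convexity and treated annuli with horizontal ramification \cite{Bah2}. Ramero \cite{Ramero} and Wewers \cite{Wewers} had proved results of the same kind with Huber's ramification theory.

On a general curve, the different and the Herbrand function of a cover are piecewise monomial and are controlled by a finite graph, by the work of Cohen, Temkin and Trushin \cite{CTT,Temkin}. There is a parallel theory for the radii of convergence of $p$-adic differential equations \cite{KX,Kedlaya,PP}.

These results describe how ramification changes along the edges of a graph and how it balances at the vertices. The refined Swan conductors at different points remain forms on different residue curves. We show that all of them come from one object on $X$.

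For $\zeta\in Z$, let $\beta_i(\zeta)$ be the sum of the $i$ largest classical slopes of $\F$ at $\zeta$; it is zero if $K$ has characteristic $0$. For $q\in\{1,p\}$, put
\begin{equation}\label{divisor}
D_i^{(q)}=\sum_{\zeta\in Z}\lfloor q(i+\beta_i(\zeta))\rfloor\,\zeta .
\end{equation}

\begin{thm}\label{main}
There exist sections $A_i\in H^0(X,\Omega_X^{\otimes pi}(D_i^{(p)}))$, for $1\leq i\leq n$, with the following property. At every point $x$ of type $2$, the roots of
\begin{equation}\label{polynomial}
T^n-A_1T^{n-1}+\dots+(-1)^nA_n
\end{equation}
can be numbered $\rho_1,\dots,\rho_n$ in such a way that
\[
\rho_k\approx\omega_k(x)^{p}\quad\text{if } s_k(x)>0,\qquad \|\rho_k\|_x\leq 1\quad\text{if } s_k(x)=0 .
\]
In particular,
\begin{equation}\label{closed}
\sw(\F,x)=\frac1p\log\max\bigl(1,\|A_1\|_x,\dots,\|A_n\|_x\bigr).
\end{equation}
\end{thm}

The polynomial \eqref{polynomial} defines a \emph{spectral curve}, finite of degree $n$ over $X-Z$, in the total space of $\Omega_X^{\otimes p}$. In characteristic $p$, this is the Frobenius pull-back of the cotangent bundle, where $p$-curvatures also take their values. In several cases the cotangent bundle itself suffices.

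\begin{thm}\label{descent}
Assume that $n\leq 2$, or that $G$ has a normal Sylow $p$-subgroup. Then there exist $a_i\in H^0(X,\Omega_X^{\otimes i}(D_i^{(1)}))$ such that the roots of $T^n-a_1T^{n-1}+\dots+(-1)^na_n$ have the property stated in {\rm\ref{main}}, with $\omega_k(x)$ in place of $\omega_k(x)^p$.
\end{thm}

For example, all the refined Swan conductors of a lisse sheaf of rank one on a projective curve are leading terms of a single holomorphic $1$-form. In the setting of \cite{Bah1}, we obtain a formula valid for all subdiscs at once.

\begin{cor}\label{disc}
Let $\F$ be lisse on the closed unit disc with coordinate $\xi$. There exist polynomials $g_0=1,g_1,\dots,g_n\in K[\xi]$ such that, for the maximal point $x_{a,t}$ of any subdisc $|\xi-a|\leq e^{-t}$ with $e^{-t}\in|K^\times|$, and for any real $r\geq 0$,
\begin{equation}\label{discformula}
\sum_{k=1}^n\max(s_k(x_{a,t})-r,0)=\max_{0\leq i\leq n}\Bigl(\frac1p\log|g_i|_{x_{a,t}}-i(t+r)\Bigr).
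\end{equation}
The function $t\mapsto\sw(\F,x_{a,t})$ is convex, non-increasing and piecewise linear, with finitely many slopes. Its right derivative is the integer given by \eqref{derivative}.
\end{cor}

\subsection{}\label{scope}
If $X$ is projective, the $A_i$ lie in a finite-dimensional space which does not depend on the order of $G$, while conditions are imposed at arbitrarily many points. Thus Theorem \ref{main} contains global relations between the refined Swan conductors.

The closest precedents known to us concern special covers. The monodromy polynomial of Lehr and Matignon \cite{LM} locates the stable reduction of a $p$-cyclic cover of the line with equidistant branch locus; see also \cite{Ossen} for covers of degree $p$. The differential Swan conductors of cyclic covers are studied along paths and Hurwitz trees in \cite{OW,Dang}. Another model for our statement is the classical fact that the Newton polygon of a differential operator gives its sufficiently small radii of convergence (see \cite{KX}).

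We do not know whether Theorem \ref{descent} holds for every sheaf, and we do not determine which polynomials occur. Formula \eqref{closed} has no analogue in dimension two (\ref{bidisc}).

\subsection{}
The proof starts from Serre duality, which turns the existence of the forms into a reciprocity law for their expected values at finitely many points. In rank one, this law follows from geometric class field theory. An explicit formula for direct images of degree $p$ then gives the case where $G$ is a $p$-group.

In general, we take traces from the cover defined by a Sylow subgroup. The sheets which are too ramified must be left out, so the traces are defined only piecewise. Their jumps are small, and after raising to the $p$-th power they are small enough to be removed by a maximum principle.

\subsection{}
Section \ref{Local} contains the local computations and the comparison with the theory of Abbes and Saito. Section \ref{Skeleton} reduces the problem to a reciprocity law. Sections \ref{RankOne}, \ref{PGroup} and \ref{Sylow} treat rank one sheaves, $p$-groups and Sylow traces. We conclude in section \ref{Proof}. Until \ref{embedding}, the curve $X$ is projective. In sections \ref{Local} to \ref{PGroup}, the representation $V$ need not be faithful.

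\section{Ramification at a point of type $2$.}\label{Local}

\subsection{}\label{kahler}
We refer to \cite{CTT,Temkin} for the following standard facts. Let $y\in Y$ be a point of type $2$ and $x=f(y)$. A \emph{parameter} at $y$ is a function $z$, defined near $y$, with $|z|_y=1$ and whose residue $\bar z$ is a separating function on $C_y$. Parameters can be chosen rational.

The norm $\|g\,dz^j\|_y=|g|_y$ does not depend on $z$, and $\|dg\|_y\leq|g|_y$. For all but finitely many residue discs $B'$ at $y$, and for $a'\in B'(K)$, the function $z-z(a')$ identifies $B'$ with the open unit disc. A given function $g\neq0$ satisfies $|g-g(a')|<|g|_y$ on almost all of these discs.

Since $f$ is generically \'etale, forms at $y$ can also be measured by means of a parameter $w$ at $x$. We denote \emph{this} norm by $\|g\,dw^j\|=\|g\,dw^j\|_x=|g|_y$. The relation $\approx$ is the same for both norms.

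\subsection{}\label{filtration}
Let $G_y$ be the stabilizer of $y$, and let $P$ be the kernel of its action on $C_y$. Then $P$ is a $p$-group and $\cH(y)^P/\cH(x)$ is unramified. By the stability theorem, for a subgroup $Q\subset P$, the residue extension of $\cH(y)/\cH(y)^Q$ is purely inseparable of degree $|Q|$. Hence $z_Q=\prod_{\sigma\in Q}\sigma z$ is a parameter on $Y/Q$.

For $\sigma\in P$, put $v_\sigma=\sigma z-z$ and $\iota(\sigma)=-\log|v_\sigma|_y\in\,]0,\infty]$. We extend $\iota=\iota_y$ by zero to $G$. Taylor's formula on a general residue disc gives
\begin{equation}\label{taylor}
|\sigma g-g-v_\sigma\,dg/dz|_y\leq|g|_y|v_\sigma|_y^2 .
\end{equation}
So the leading term of $v_\sigma\,d/dz$ does not depend on $z$, and $|v_{\sigma\tau}-v_\sigma-v_\tau|\leq|v_\sigma||v_\tau|$. For $b>0$, it follows that $P_b=\{\iota\geq b\}$ and $P_{b+}=\{\iota>b\}$ are normal subgroups of $P$, and that $P_b/P_{b+}$ is central in $P/P_{b+}$. The leading term of $v_\sigma$ embeds $P_b/P_{b+}$ in the additive group of the residue field. We put
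\[
\varphi_Q(b)=\sum_{\sigma\in Q}\min(\iota(\sigma),b)=\int_0^b|Q\cap P_u|\,du,\quad
d_Q=\sum_{\sigma\in P-Q}\iota(\sigma),\quad
\gamma_Q=\max_{\sigma\in P-Q}\iota(\sigma),
\]
with $\gamma_P=0$.

\begin{lem}\label{subgroup}
Let $Q$ be a subgroup of $P$.
\begin{enumerate}
\item[$(i)$] We have $dz_Q\approx\prod_{\sigma\in Q-\{1\}}v_\sigma\cdot dz$, and $\tau z_Q-z_Q\approx\prod_{\sigma\in\tau Q}v_\sigma$ for $\tau\in P-Q$.
\item[$(ii)$] On $1$-forms, the norm of $X$ is $e^{d_Q}$ times the norm of $Y/Q$. A $Q$-invariant pluricanonical form $a$ satisfies $\|\sum_{\sigma\in P/Q}\sigma a\|\leq e^{-d_Q}\|a\|$.
\item[$(iii)$] Assume $Q\neq P$. Then $\varphi_Q(b)<\varphi_P(b)$ for $b>0$, and
\[
\varphi_Q(b)+d_Q=\varphi_P(b)\ \text{ if }b\geq\gamma_Q,\qquad
\varphi_Q(b)\leq\min\Bigl(\frac{\varphi_P(b)}p,-\log|p|\Bigr)\ \text{ if }b\leq\gamma_Q .
\]
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ Write $F(W)=\prod_{\sigma\in Q}(W-\sigma z)=\sum_{j=0}^mc_jW^{m-j}$. Then $c_m=(-1)^mz_Q$ and $|c_j|<1$ for $0<j<m$. For these $j$, expansion in $z_Q$ on a general residue disc shows that $\|dc_j\|<\|dz_Q\|$ and $|\tau c_j-c_j|<|\tau z_Q-z_Q|$. The first formula follows by differentiating $F(z)=0$. The second follows from
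\[
\prod_{\sigma\in Q}(z-\tau\sigma z)=\sum_j(\tau c_j-c_j)z^{m-j}.
\]

$(ii)$ The first assertion follows from $(i)$ for $P$ and $Q$. The valuation ring of $\cH(y)^Q$ is generated by $z_Q$ over that of $\cH(y)^P$, and its different has absolute value $e^{-d_Q}$ by $(i)$. This gives the bound for the trace.

$(iii)$ We have $\varphi_P(b)-\varphi_Q(b)=\sum_{\sigma\in P-Q}\min(\iota(\sigma),b)$, and $[P_u:Q\cap P_u]\geq p$ for $u\leq\gamma_Q$. It remains to show that $\rho=e^{-\varphi_Q(\gamma_Q)}$ is at least $|p|$. This is a case of the $p$-adic Rolle theorem.

Take $\tau\in P-Q$ with $\iota(\tau)=\gamma_Q$. Then $\iota(\tau\sigma)=\min(\iota(\sigma),\gamma_Q)$ for $\sigma\in Q$, so $|\tau z_Q-z_Q|=\rho$. On a general residue disc, the map $Y/Q\to X$ is therefore given by a series $\sum_{j\geq1}t_jW^j$ with a zero of absolute value $\rho$. So $|t_1|\leq|t_j|\rho^{j-1}$ for some $j\geq2$. As the map is \'etale, $|jt_j|\leq|t_1|$. Hence $\rho^{j-1}\geq|j|\geq|p|^{j-1}$.
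\end{proof}

\subsection{}\label{forms}
For a subgroup $N\subset P$ and a nonzero homomorphism $\mu:N\to\Fp$, we put
\begin{equation}\label{omega}
\omega(N,\mu)=-\Bigl(\prod_{\mu(\sigma)=0,\ \sigma\neq1}v_\sigma\Bigr)\Bigl(\prod_{\mu(\sigma)=1}v_\sigma\Bigr)^{-1}dz .
\end{equation}
This form is unchanged by affine changes of $z$, and its leading term does not depend on $z$. For a nonzero $\chi:P_b/P_{b+}\to\Fp$, we write $\omega_\chi=\omega(P_b,\chi)$ and $c_\chi=\prod_{\chi(\sigma)=1}v_\sigma$, where $\sigma$ runs through $P_b$. For $\chi=0$, we put $\omega_\chi=0$.

\begin{lem}\label{rules}
\begin{enumerate}
\item[$(i)$] If $\mu$ is nonzero on $N\cap P_b$, then $\omega(N,\mu)\approx\omega(N\cap P_b,\mu)$.
\item[$(ii)$] For $\chi\neq0$ as above, $\|\omega_\chi\|=e^{\varphi_P(b)}$ and
\begin{equation}\label{omega2}
\omega_\chi\approx c_\chi^{-p}\Bigl(\prod_{\sigma\in P-P_b}v_\sigma\Bigr)^{-1}dz_P .
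\end{equation}
The map $\chi\mapsto\omega_\chi$ is additive modulo forms of norm $<e^{\varphi_P(b)}$.
\item[$(iii)$] If $\mu,\theta:N\to\Fp$ are linearly independent, then $\prod_{j\in\Fp}\omega(N,\mu+j\theta)=\omega(\ker\theta,\mu)^p$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ Choose $\tau\in N\cap P_b$ with $\mu(\tau)=1$. For $\sigma\in\ker\mu-P_b$ we have $v_{\tau\sigma}\approx v_\sigma$, so these factors cancel in \eqref{omega}.

$(ii)$ For $j\in\Fp^\times$, we have $\prod_{\chi(\sigma)=j}v_\sigma\approx jc_\chi$. Wilson's theorem and \ref{subgroup} $(i)$ give \eqref{omega2}, from which the norm is read off.

Identify $P_b/P_{b+}$ with an additive subgroup $E$ of the residue field. The additive polynomial $\prod_{\chi(c)=0}(W+c)/\prod_{\chi(c)=1}c$, with $c\in E$, restricts to $\chi$ on $E$ and has degree $|E|/p<|E|$. So it depends additively on $\chi$, and so does its coefficient $1/\prod_{\chi(c)=1}c$. The leading term of $c_\chi^{-p}$ is the $p|P_{b+}|$-th power of this coefficient.

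$(iii)$ In the product, an element $\sigma$ with $\theta(\sigma)\neq0$ occurs once in a numerator and once in a denominator. An element of $\ker\theta$ occurs in the same position in all $p$ factors.
\end{proof}

\begin{defi}\label{spectrum}
Let $M$ be a nontrivial irreducible representation of $P$. Its \emph{break} is the largest $b$ such that $P_b$ acts nontrivially. Then $P_b/P_{b+}$ acts by a character $\psi\circ\chi$. The \emph{slope} of $M$ is $\varphi_P(b)$, and its \emph{form} is $\omega_\chi$. For the trivial representation, all three are zero.

Decompose $V|_P$ and count each constituent $M$ with multiplicity $\dim M$. We obtain breaks $b_1\geq\dots\geq b_n$, slopes $s_k=\varphi_P(b_k)$ and forms $\omega_k$. Another choice of $y$ above $x$ gives conjugate data. We put $H_i=s_1+\dots+s_i$, and we let $\mathrm{e}_i$ be the $i$-th elementary symmetric function of the $\omega_k$.
\end{defi}

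\begin{prop}\label{comparison}
Let $K_0$ be a complete discretely valued field with algebraically closed residue field. Assume that $K$ is the completion of an algebraic closure of $K_0$, and that the Galois cover $f$ is defined over $K_0$. After a sufficiently large finite extension of $K_0$, and with valuations measured by $-\log|\cdot|$, the $s_k$ are the logarithmic slopes of Abbes and Saito at $x$, and the $\omega_k$ are the refined Swan conductors.
\end{prop}

\begin{proof}
We may assume that the valuations $x$ and $y$ have ramification index one over $K_0$, with the same residue fields and groups as over $K$, and that $p$ is not a uniformizer. Let $\pi$ be a uniformizer, and normalize $|\pi|=e^{-1}$. An unramified extension reduces us to a nontrivial irreducible representation $M$ of $P$, which we lift to characteristic $0$. The extension with group $P$ is of type (II) in the sense of \cite{Kato}. With the group of leading terms written additively, Kato's Swan conductor with differential values is
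\[
\sw_{\psi(1)}(M)=\sum_{\sigma\neq1}\mathrm{s}(\sigma)\otimes(\operatorname{tr}_M\sigma-\dim M)+\dim M\sum_{j\in\Fp^\times}[j]\otimes\psi(j),
\]
where $\mathrm{s}(\sigma)=[d\bar z]-[-v_\sigma]$, and where $|P|\,[d\bar z]$ is identified with $[d\bar z_P]$.

We use Hu's comparison theorem \cite[10.4, 10.7]{Hu}, in the form given in \cite[8.22--8.25]{Bah1}. It states that, if $-\sw_{\psi(1)}(M)=[\pi^{-c}]+[\Theta]$ with $\Theta$ a form on the residue field, then $c$ is the Abbes-Saito Swan conductor of $M$ and $\Theta$ is its characteristic cycle.

On each nontrivial coset of $P_b$, the function $\mathrm{s}$ is constant and the traces add up to zero. The sums $S_j=\sum_{\chi(\sigma)=j}\mathrm{s}(\sigma)$ satisfy $S_j=S_1-[j]$ for $j\neq0$. Therefore
\[
-\sw_{\psi(1)}(M)=\dim M\Bigl(\sum_{\sigma\in P-P_b}\mathrm{s}(\sigma)+pS_1+[-1]\Bigr),
\]
which is $\dim M$ times the class of \eqref{omega2}. Being irreducible, $M$ has a single Abbes-Saito slope and a single central character. Its characteristic cycle is thus the $(\dim M)$-th power of its refined Swan conductor. As $\dim M$ is a power of $p$, the proposition follows.
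\end{proof}

\subsection{}\label{represent}
Let $q\in\{1,p\}$. We say that a form $a$ of weight $qi$ \emph{represents} $\mathrm{e}_i^q$ at $x$ if
\begin{equation}\label{rep}
\|a-\mathrm{e}_i^q\|\leq e^{qH_i},\quad\text{with strict inequality if } s_i>0 .
\end{equation}
We have $\|\mathrm{e}_i\|\leq e^{H_i}$, and $\mathrm{e}_i=0$ if $s_i=0$. If $a$ represents $\mathrm{e}_i$, then $a^p$ represents $\mathrm{e}_i^p$. The $i$-th elementary symmetric function of the $\omega_k^p$ also represents $\mathrm{e}_i^p$.

For $R=\sum c_jT^{m-j}$, with $c_j$ of weight $qj$, put $|R|_r=\max_j\|c_j\|r^{m-j}$. We write $R\sim R'$ if $|R-R'|_r<|R'|_r$ for all $r>1$. This is an equivalence relation compatible with products. For monic polynomials of the same degree, it means that their roots of norm $>1$ agree up to $\approx$.

Forms $a_1,\dots,a_n$ represent $\mathrm{e}_1^q,\dots,\mathrm{e}_n^q$ if and only if
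\begin{equation}\label{equiv}
T^n-a_1T^{n-1}+\dots+(-1)^na_n\sim\prod_k(T-\omega_k^q).
\end{equation}
Indeed, the norm of the right-hand side is $\max_i e^{qH_i}r^{n-i}$. For $r>1$, an index $i\geq 1$ with $s_i=0$ does not attain this maximum, so \eqref{rep} implies \eqref{equiv}. For the converse, take $r=e^{qs_i}$ if $s_i>0$, and let $r$ tend to $1$ otherwise. We may thus construct the coefficients in \ref{main} and \ref{descent} one at a time.

\section{Variation along a skeleton.}\label{Skeleton}

\subsection{}
A closed point $v$ of $C_x$ corresponds to a branch of $X$ at $x$. We write $\partial_v$ for the outgoing derivative along it, distances being logarithms of ratios of radii. If $a\neq0$ is a form of weight $j\in\mathbb{Z}$ near $x$, and $\bar a$ is its reduction after scaling by a constant, then
\begin{equation}\label{slopeformula}
\partial_v\log\|a\|=-\ord_v(\bar a)-j,\qquad \sum_v\ord_v(\bar a)=j(2g(C_x)-2).
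\end{equation}
The representation $V^P$ of $G_y/P$ defines a lisse sheaf $\F_x^0$ on a dense open subset of $C_x$. We denote by $m=m(x)$ the number of positive slopes at $x$. The descriptions in \ref{branch}--\ref{radial} are versions, keeping track of the forms, of results of \cite{Ramero,Temkin}.

\begin{lem}\label{branch}
Let $x'$ be a point of type $2$ tending to $x$ along $v$. Then the breaks and slopes at $x'$ tend to those at $x$. For $x'$ close to $x$, the forms \eqref{omega} which give $\omega_1,\dots,\omega_m$ at $x$ also give them at $x'$, up to order and up to $\approx$. The derivatives $\partial_vs_k$, for $k>m$, are the classical slopes of $\F_x^0$ at $v$.
\end{lem}

\begin{proof}
Choose a branch at $y$ above $v$, with stabilizer $G_v$, and a parameter $z$ whose residue is a uniformizer there. Let $y'$ be close to $y$ on this branch, at distance $d$. A multiple of $z$ is a parameter at $y'$. The inertia group $P'$ at $y'$ is the Sylow $p$-subgroup of $G_v$, and $\iota_{y'}(\sigma)=-\log|v_\sigma/z|_{y'}$ for $\sigma\in P'$. So $\iota_{y'}$ tends to $\iota_y$, which gives the first assertion.

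Let $M$ be an irreducible representation of $P'$. Suppose first that $P$ acts nontrivially. The constituents of $M|_P$ are conjugate and have the same break $b>0$. Let $\chi$ be the character of one of them. If $b'$ is the break of $M$ at $y'$, then $P'_{b'}\subset P_b$, and $\chi$ restricts to the character of $M$ at $y'$. We conclude by \ref{rules} $(i)$, applied at $y'$ with $N=P_b$.

Suppose now that $P$ acts trivially and that $M$ is nontrivial. For $\sigma\in P'-P$, we have $\iota_{y'}(\sigma)=d\cdot j(\sigma)$, where $j(\sigma)=\ord(\sigma\bar z/\bar z-1)$ is the classical lower numbering. Let $j_M$ be the classical lower break of $M$. The slope of $M$ is $d\,|P|\sum_{\sigma\in P'/P}\min(j(\sigma),j_M)$, and the distance from $x$ to $x'$ is $d\,|G_v|$. The quotient is the classical upper break of $M$.
\end{proof}

\subsection{}\label{edges}
By simultaneous semi-stable reduction \cite{ABBR}, there is a skeleton $\Gamma$ of $(X,Z)$ such that $f^{-1}(\Gamma)$ is a skeleton of $(Y,f^{-1}(Z))$. Let $S$ be its finite set of vertices of type $2$. An open edge is the skeleton of an open annulus, or of an open disc punctured at a point of $Z$. In the second case we call it a \emph{leg}. The components of $X-\Gamma$, and those of their inverse images, are open discs.

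Let $e$ be an edge. Choose an annulus or punctured disc above it, with coordinate $z$ and stabilizer $G_e$. For $\sigma\in G_e-\{1\}$, the function $\sigma z/z-1$ has no zero, so $\iota(\sigma)$ is affine along $e$. We subdivide $\Gamma$ so that it has no loop edge, and so that all equalities and inequalities among $0$ and the $\iota(\sigma)$ are constant on each open edge. Then the $s_k$ are affine on $e$, and the $\omega_k$ are given along $e$ by fixed holomorphic forms \eqref{omega}.

On a leg ending at $\zeta$, the derivative of $\iota(\sigma)$ for the metric of $Y$ is the order of vanishing of $\sigma z/z-1$. The last computation in \ref{branch} shows that $H_i$ has derivative $\beta_i(\zeta)$. Consequently, a rational form $a$ of weight $qi$ on $X$ has its pole at $\zeta$ bounded by $D_i^{(q)}$ if and only if $\|a\|e^{-qH_i}$ is bounded on the leg. We subdivide each leg once more. Then a slope which is positive on an open edge is positive at one of its vertices in $S$.

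\begin{lem}\label{radial}
Let $B$ be a component of $X-\Gamma$ attached at $x$, and let $B'$ be a disc above it attached at $y$. Choose a parameter $z$ which is a coordinate on $B'$. The stabilizer of $B'$ is $P$. If $x'\in B$ is of type $2$ and at distance $\delta$ from $x$, then
\[
s_k(x')=\max(s_k(x)-\delta,0).
\]
The nonzero forms $\omega_k(x)$ are holomorphic on $B'$ and have norm $e^{s_k(x)-\delta}$ at $x'$. Those of norm $>1$ are the nonzero forms at $x'$.
\end{lem}

\begin{proof}
If $\sigma\neq1$ stabilizes $B'$, then $\sigma z-z$ has no zero there. It therefore has constant absolute value, which is $<1$. So $\sigma$ fixes the uniformizer $\bar z$ and belongs to $P$.

At a point of $B'$ of radius $e^{-d}$, the inertia group is $P_{d+}$, and on this group $\iota$ is replaced by $\iota-d$. The coordinate $z_P$ on $B$ shows that $\delta=\varphi_P(d)$. A constituent of $V|_P$ of break $b\leq d$ becomes trivial. One of break $b>d$ keeps its character and its form, and has slope $\varphi_P(b)-\varphi_P(d)$. Finally, $\omega_\chi/dz_P$ is invertible on $B'$, hence of constant absolute value.
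\end{proof}

\begin{prop}\label{vertices}
If $a\in H^0(X,\Omega^{\otimes qi}(D_i^{(q)}))$ represents $\mathrm{e}_i^q$ at the points of $S$, it does so at every point of type $2$.
\end{prop}

\begin{proof}
On an edge, $\log\|a-\mathrm{e}_i^q\|-qH_i$ is convex or identically $-\infty$. Its limit at a vertex is $\leq0$, because both $\|a\|$ and $\|\mathrm{e}_i^q\|$ have limit at most $e^{qH_i}$. On a leg it is bounded above. So it is $\leq0$ on the edge. If $s_i>0$ on the edge, then $s_i>0$ at one of its vertices. By \ref{branch} and continuity, the function is negative near that vertex. By convexity, it is negative on the whole open edge.

Now take $x$, $B$, $x'$ and $\delta$ as in \ref{radial}, and let $w$ be a coordinate on $B$. The maximum principle for $(a-\mathrm{e}_i(x)^q)/dw^{qi}$ on $B'$ gives
\[
\|a-\mathrm{e}_i(x)^q\|_{x'}\leq e^{q(H_i(x)-i\delta)}\leq e^{qH_i(x')},
\]
and the first inequality is strict if $s_i(x)>0$. Each term of $\mathrm{e}_i(x)-\mathrm{e}_i(x')$ contains a factor of norm $\leq1$ at $x'$, so it has norm at most $e^{H_{i-1}(x')}$. This gives \eqref{rep} at $x'$.
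\end{proof}

\begin{lem}\label{balls}
Let $\lambda_j$ be finitely many linear forms on a finite-dimensional $K$-vector space $W$, and let $\Delta_j\subset K$ be open or closed balls. Assume that $0\in\sum r_j\Delta_j$ whenever $\sum r_j\lambda_j=0$. Then there is $a\in W$ with $\lambda_j(a)\in\Delta_j$ for all $j$.
\end{lem}

\begin{proof}
We use induction on $\dim W$, the case $W=0$ being clear. Choose $a_0\neq0$, and rescale so that $\lambda_j(a_0)\in\{0,1\}$. Replace the forms with $\lambda_j(a_0)=1$ by their differences $\lambda_j-\lambda_k$, with the balls $\Delta_j-\Delta_k$. The new system lives on $W/Ka_0$ and satisfies the hypothesis, so it has a solution $a$. The balls $\Delta_j-\lambda_j(a)$ with $\lambda_j(a_0)=1$ meet pairwise, so they have a common point $c$. Then $a+ca_0$ is a solution.
\end{proof}

\subsection{}\label{test}
Fix $q$, $i$ and a subset $S'\subset S$, and put $D=D_i^{(q)}$ and $W=H^0(X,\Omega^{\otimes qi}(D))$. For each $x\in S'$, suppose given a point $y$ above $x$ and a rational form $\varepsilon_x$ of weight $qi$ on $Y$ which represents $\mathrm{e}_i^q$ at $y$. Choose a rational parameter $w$ at $x$. The functions $(a-\varepsilon_x)/dw^{qi}$ on $Y$, for $a\in W$, have degree bounded by some integer $N_x$.

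Choose more than $N_x$ components $B_j$ of $X-\Gamma$ attached at $x$, and discs $B'_j$ above them attached at $y$. Choose points $a'_j\in B'_j(K)$, with images $a_j$. We avoid finitely many discs, so that $w_j=w-w(a_j)$ is a coordinate on $B_j$ and $\varepsilon_x$ is holomorphic on $B'_j$. We may also avoid any other finite set of discs. Put $x_j=x$ and $c_j=(\varepsilon_x/dw^{qi})(a'_j)$. The index $j$ runs through all these choices, for all $x\in S'$.

For $u\in H^0(X,\Omega^{\otimes(1-qi)}(\sum a_j-D))$, put $r_j=\Res_{a_j}(u\,dw_j^{qi})$. We call $u$ \emph{small} if, for all $j$,
\begin{equation}\label{small}
|r_j|\,e^{qH_i(x_j)}\leq1,\quad\text{with strict inequality if } s_i(x_j)=0 .
\end{equation}

\begin{prop}\label{duality}
Assume that $|\sum r_jc_j|<1$ for every small $u$. Then some $a\in W$ represents $\mathrm{e}_i^q$ at all points of $S'$.
\end{prop}

\begin{proof}
Put $\lambda_j(a)=(a/dw_j^{qi})(a_j)$. Let $\Delta_j$ be the ball of center $c_j$ and radius $e^{qH_i(x_j)}$, open if $s_i(x_j)>0$ and closed otherwise. By Serre duality, the relations $\sum r_j\lambda_j=0$ are exactly the families of residues of the sections $u$.

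Scale a nonzero relation so that $\max|r_j|e^{qH_i(x_j)}=1$. Then $\sum r_j\Delta_j$ is a ball of radius $1$ about $\sum r_jc_j$, and $|\sum r_jc_j|\leq1$. This ball is closed unless $u$ is small. In both cases it contains $0$.

Lemma \ref{balls} gives $a\in W$ with $\lambda_j(a)\in\Delta_j$. For $x\in S'$, either $a=\varepsilon_x$, or $(a-\varepsilon_x)/dw^{qi}$ has no zero on one of the discs $B'_j$ attached at $y$. Its absolute value at $y$ is then $|\lambda_j(a)-c_j|$.
\end{proof}

\section{Sheaves of rank one.}\label{RankOne}

\subsection{}
In this section $n=1$. We use \ref{test} with $q=i=1$, $S'=S$ and $\varepsilon_x=\omega_1(x)$, computed with a rational parameter. For $c\in K$ with $|c|\leq1$, the equation $W^p-W=\bar c\bar\xi$ defines an $\Fp$-torsor on the reduction of the closed unit disc. It lifts uniquely to the formal disc. Let $\mathcal{L}(c)$ be the sheaf on the rigid disc deduced from it by $\psi$. Then $\mathcal{L}(c)\otimes\mathcal{L}(c')\simeq\mathcal{L}(c+c')$, and $\mathcal{L}(c)$ is trivial if and only if $|c|<1$.

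\begin{lem}\label{linear}
Choose the discs $B_j$ outside a suitable finite set. Let $r\in K^\times$ satisfy $|r|<1$ and $|r|e^{s_1(x_j)}\leq1$. On the disc $|w_j|\leq|r|$, with coordinate $w_j/r$, the sheaf $\F$ is isomorphic to $\mathcal{L}(rc_j)$.
\end{lem}

\begin{proof}
If $s_1(x_j)=0$, then $\F$ is trivial on $B_j$ and $c_j=0$. Otherwise, let $b$ and $\chi$ be as in \ref{spectrum}, and let $N\subset P_b$ be the kernel of $\chi$. It is enough to treat the case $|r|=e^{-\varphi_P(b)}$. We may assume that $z$ is a coordinate on $B'_j$ vanishing at $a'_j$, and that \eqref{omega2} holds on $B'_j$. The functions $v_\sigma$ and $w_j/z_P$ have constant leading terms there.

The disc $E=\{|z|\leq e^{-b}\}$ has stabilizer $P_b$, and $E/P_b$ is the disc $|w_j|\leq|r|$. The function $W=z_N/c_\chi(a'_j)$ is a coordinate on $E/N$. Its reduction is the $|P_{b+}|$-th power of the additive polynomial used in the proof of \ref{rules} $(ii)$. So $\sigma\overline W=\overline W+\chi(\sigma)$ for $\sigma\in P_b$.

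The norm of $W$ to $E/P_b$ therefore reduces to $\overline W^p-\overline W$. This norm is $z_{P_b}/c_\chi(a'_j)^p$, which has the same reduction as $c_jw_j$ by \eqref{omega2}. Thus $E/N\to E/P_b$ is the torsor which defines $\mathcal{L}(rc_j)$.
\end{proof}

\begin{prop}\label{rankone}
Theorem {\rm\ref{descent}} holds for $n=1$.
\end{prop}

\begin{proof}
Here $D=\sum_{\zeta\in Z}(1+\Sw_\zeta\F)\zeta$. Let $u$ be small. It is a function which vanishes along $D$ and has at most simple poles at the $a_j$, with $|r_j|<1$. We may assume that $u$ is not constant. Subtracting a constant if $Z$ is empty, we may also assume that it has a zero in the compact set $U=X-\bigcup B_j$.

We claim that $M=\sup_U|u|$ is at most $\max|r_j|$. Suppose not. On $B_j$, we have $u=r_j/w_j+u_j$, with $u_j$ holomorphic and $|u_j|\leq M$. So, for $\rho<1$ close to $1$, the function $|u|$ attains its maximum on the connected open set $X-\bigcup\{|w_j|\leq\rho\}$. By \eqref{slopeformula} it is constant there. This is impossible, since $u$ has a zero in $U$.

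Hence $|u|<1$ on $U$, and $|u_j|<1$. The locus $|u|\geq1$ is the disjoint union of the discs $|w_j|\leq|r_j|$ with $r_j\neq0$. The function $1/u$ maps each of them isomorphically onto the unit disc, and has the same reduction as $w_j/r_j$. By \ref{linear}, the norm of $\F$ along $1/u$ restricts to $\mathcal{L}(\sum r_jc_j)$ on the unit disc.

We now use geometric class field theory (\cite{Serre}, \cite[Theorem 5.3]{Guignard}). The Swan conductors of $\F$ are smaller than the multiplicities of $D$. So the sheaf induced by $\F$ on a symmetric power of $X-Z$ comes from the Picard scheme with modulus $D$. The fiber of $1/u$ over $c\in\mathbb{A}^1(K)$ differs from the fiber over $0$ by the divisor of $1-cu$, and $1-cu\equiv1$ modulo $D$. All these fibers thus have the same class, and the norm of $\F$ is trivial on $\mathbb{A}^1$.

It follows that $|\sum r_jc_j|<1$. We conclude by \ref{duality} and \ref{vertices}.
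\end{proof}

\section{Monodromy in a $p$-group.}\label{PGroup}

\begin{prop}\label{pgroup}
Theorem {\rm\ref{descent}} holds for every representation $V$ if $G$ is a $p$-group.
\end{prop}

\begin{proof}
By \ref{represent} and \ref{edges}, it is enough to find a monic polynomial $R$, with rational coefficients regular outside $Z$, such that $R\sim\prod(T-\omega_k)$ at every point of type $2$. We use induction on $|G|$. Products take care of direct sums, and \ref{rankone} of characters. We may thus assume that $V=\Ind_{G'}^GV'$, with $G'$ normal of index $p$.

Let $\theta:G\to\Fp$ have kernel $G'$, and let $\eta$ be the $1$-form on $X$ given by \ref{rankone} for $\psi\circ\theta$. Let $R'=\sum_{j=0}^{n'}c_jT^{n'-j}$ be the polynomial of $V'$ on $Y/G'$. We put $U=T^p-\eta^{p-1}T$ and
\begin{equation}\label{push}
R=\Nm(R')+\sum_{j=0}^{n'}\Nm(c_j)\bigl(U^{n'-j}-T^{p(n'-j)}\bigr),
\end{equation}
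where $\Nm$ is the product of the conjugates under $G/G'$. The coefficients of $R$ are regular outside $Z$. Fix a point $y$ of type $2$ and $r>1$.

Suppose first that $P\subset G'$. The norms of $X$ and $Y/G'$ agree, and $V|_P$ is the sum of the conjugates of $V'$. So $\Nm(R')\sim\prod(T-\omega_k)$. As $\|\eta\|\leq1$, each term of the sum in \eqref{push} has $r$-norm at most $r^{1-p}|\Nm(R')|_r$. Hence $R\sim\Nm(R')$, as required.

Suppose now that $Q=P\cap G'$ has index $p$ in $P$, and put $\gamma=\gamma_Q$. Then $\eta\approx\omega(P_\gamma,\theta)$. The sum of $\iota$ over a nontrivial coset of $Q$ is $\varphi_Q(\gamma)$. Hence $d_Q=(p-1)\varphi_Q(\gamma)$ and $\varphi_P(\gamma)=p\varphi_Q(\gamma)$, so that $\|\eta\|^{p-1}=e^{pd_Q}$. The number $r'=|U|_r^{1/p}$ therefore satisfies $r'\geq r$ and $r'>e^{d_Q}$.

Since $P$ acts trivially on leading terms, $\Nm(c_j)\approx c_j^p$ for $c_j\neq0$, and
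\[
\Bigl|\Nm(R')-\sum_j\Nm(c_j)T^{p(n'-j)}\Bigr|_r<|R'|_r^p\leq|R'|_{r'}^p=\Bigl|\sum_j\Nm(c_j)U^{n'-j}\Bigr|_r .
\]
Let $\lambda_1,\dots,\lambda_{n'}$ be the forms of $V'$ at $y$. By \ref{subgroup} $(ii)$, the radius $r'$ is $>1$ for the norm of $Y/G'$. So $|R'-\prod(T-\lambda_k)|_{r'}<|R'|_{r'}$, and we obtain
\[
R\sim\prod_k(U-\lambda_k^p).
\]

We have $V|_P=\Ind_Q^P(V'|_Q)$. Let $M'$ be an irreducible representation of $Q$, with break $b$, character $\chi'$ and form $\lambda$. It remains to show that $\Ind_Q^PM'$ has $p$ forms $\omega^{(j)}$, each repeated $\dim M'$ times, with $\prod_j(T-\omega^{(j)})\sim U-\lambda^p$.

If $b>\gamma$, then $P_b\subset Q$, and $P_b$ acts on the induced representation through $\chi'$. All the forms equal $\lambda$, and $\|\lambda\|>\|\eta\|$. So $(T-\lambda)^p\sim U-\lambda^p$.

If $b=\gamma$, extend $\chi'$ to a character $\chi$ of $P_b/P_{b+}$. The induced representation has the characters $\chi+j\theta$, for $j\in\Fp$. By \ref{rules} $(ii)$ and $(iii)$, its forms satisfy
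\begin{equation}\label{translates}
\omega^{(j)}\approx\omega_\chi+j\eta,\qquad\prod_j\omega^{(j)}\approx\lambda^p .
\end{equation}

If $0<b<\gamma$, then $M'$ extends to a representation $M$ of $P/P_\gamma=Q/(Q\cap P_\gamma)$. It has break $b$, and its character $\chi$ extends $\chi'$. The induced representation is $\bigoplus_jM\otimes(\psi\circ j\theta)$. Its forms are $\omega_\chi$ and the $\omega(P_\gamma,j\theta)\approx j\eta$, for $j\neq0$. By \ref{rules} $(i)$, we have $\omega(P_\gamma,j\theta)\approx\omega(P_b,\chi+j\theta)$. So \eqref{translates} holds again, by \ref{rules} $(iii)$.

If $b=0$, the forms are $0$ and, up to $\approx$, the $j\eta$ with $j\neq0$. In this case $\lambda=0$, and we put $\omega_\chi=0$.

In the last three cases, we use the congruence of integral polynomials
\[
\prod_{j=0}^{p-1}(T-\omega_\chi-j\eta)\equiv U-\prod_{j=0}^{p-1}(\omega_\chi+j\eta)\pmod p .
\]
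The difference of the two sides has no term in $\eta^p$. As $\|\omega_\chi\|\leq\|\eta\|$, its $r$-norm is smaller than that of the left-hand side. This gives $\prod_j(T-\omega^{(j)})\sim U-\lambda^p$.
\end{proof}

\section{Traces from a Sylow cover.}\label{Sylow}

\subsection{}\label{admissible}
We return to an arbitrary group $G$ and a faithful $V$, and fix $i$. Let $G_1$ be a Sylow $p$-subgroup of $G$. By \ref{pgroup}, there is a form $a'$ of weight $i$ on $Y/G_1$, regular above $X-Z$, which represents $\mathrm{e}_i$ everywhere for $V|_{G_1}$. For $g\in G/G_1$, the form $ga'$ has the same property for $gG_1g^{-1}$.

Let $y$ be of type $2$, and put $Q_g=P\cap gG_1g^{-1}$. We call $g$ \emph{admissible} at $y$ if $\gamma_{Q_g}\leq b_{i-1}$, with the convention $b_0=\infty$. We define
\begin{equation}\label{alpha}
\alpha_y=\frac1{[G:G_1]}\sum_{g\text{ admissible at }y}ga' .
\end{equation}
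This is a $G_y$-invariant rational form on $Y$, regular above $X-Z$. By \ref{edges}, the set of admissible cosets is constant along an open edge $e$ of $f^{-1}(\Gamma)$. We denote the corresponding form by $\alpha_e$. Finally, we put
\[
\Phi=pH_i-s_i=(p-1)H_i+H_{i-1}.
\]

\begin{prop}\label{trace}
\begin{enumerate}
\item[$(i)$] The form $\alpha_y$ represents $\mathrm{e}_i$ at $y$.
\item[$(ii)$] If $y$ is a vertex of $e$, then $\|\alpha_y^p-\alpha_e^p\|\leq e^{\Phi}$ at $y$.
\end{enumerate}
\end{prop}

\begin{proof}
We group the admissible cosets into $P$-orbits. The stabilizer of $g$ is $Q=Q_g$. The breaks of $V|_Q$ are at most the $b_k$, because $V^{P_b}\subset V^{Q\cap P_b}$. By \ref{subgroup} $(ii)$, we get $\log\|ga'\|\leq\sum_{k\leq i}(\varphi_Q(b_k)+d_Q)$. For $k<i$, admissibility gives $\varphi_Q(b_k)+d_Q=s_k$. The trace removes the last $d_Q$, so
\begin{equation}\label{orbit}
\log\Bigl\|\sum_{\sigma\in P/Q}\sigma ga'\Bigr\|\leq H_{i-1}+\varphi_Q(b_i).
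\end{equation}

$(i)$ If $Q\neq P$, the right-hand side of \eqref{orbit} is at most $H_i$, and it is smaller if $s_i>0$. If $Q=P$, then $g$ is admissible and $ga'$ represents $\mathrm{e}_i$. The number of such $g$ is congruent to $[G:G_1]$ modulo $p$. This proves $(i)$.

$(ii)$ By the continuity of $\iota$ and of the breaks, a coset which is admissible on $e$ is admissible at $y$. The other cosets admissible at $y$ satisfy $\gamma_{Q_g}=b_{i-1}\geq b_i$ at $y$. They form a union of $P$-orbits, since $P$ stabilizes $e$. By \eqref{orbit} and \ref{subgroup} $(iii)$,
\[
\log\|\alpha_y-\alpha_e\|\leq H_{i-1}+\min(s_i/p,-\log|p|).
\]
This includes the orbits with $Q_g=P$, for which $b_i=0$. The binomial formula now gives
\[
\|\alpha_y^p-\alpha_e^p\|\leq\max\bigl(\|\alpha_y-\alpha_e\|^p,\ |p|\,e^{(p-1)H_i}\|\alpha_y-\alpha_e\|\bigr)\leq e^\Phi .\qedhere
\]
\end{proof}

\begin{cor}\label{projdescent}
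Theorem {\rm\ref{descent}} holds for projective curves.
\end{cor}

\begin{proof}
Every coset is admissible everywhere in each of the following cases: $i=1$; $i=2$, because $b_1=\max_{\sigma\neq1}\iota(\sigma)$ by faithfulness; $G_1$ is normal, because then $Q_g=P$. In these cases $\alpha_y$ does not depend on $y$ and is $G$-invariant. Its poles are bounded by $D_i^{(1)}$, by \ref{edges}.
\end{proof}

\subsection{}\label{corners}
We call $j$ a \emph{corner} at $x$ if $j=0$ or $s_j(x)>s_{j+1}(x)$, with $s_{n+1}=0$. The largest corner is $m=m(x)$. For a corner $j$, we have $\mathrm{e}_j\approx\omega_1\cdots\omega_j$. By \ref{trace} $(i)$, this is the leading term of a form defined near $x$. By \ref{branch}, that form has norm $e^{H_j}$ on an initial segment of every branch. If $o_v^j$ is the order of its reduction at $v\in C_x$, then \eqref{slopeformula} gives
\begin{equation}\label{corner}
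\partial_vH_j=-o_v^j-j,\qquad\sum_vo_v^j=j(2g(C_x)-2).
\end{equation}
For $x\in\Gamma$, we have $o_v^j=0$ for the branches outside $\Gamma$, by \ref{radial}.

Slopes which are equal at $x$ are ordered along $v$ by their derivatives. So $j\mapsto\partial_vH_j$ is concave between two consecutive corners, and also on $[m,n]$. Taking $j=m$ in \eqref{corner} and using \ref{branch}, we obtain
\begin{equation}\label{derivative}
\partial_v\sw(\F,\cdot)=-\ord_v(\CC_x(\F))-m(x)+\Sw_v(\F_x^0)\ \in\mathbb{Z}.
\end{equation}
On a given ray, the last term vanishes at all but finitely many points. Where it vanishes, \eqref{derivative} is the formula of \cite[Theorem 1.9]{Bah1}.

The next lemma is an analogue of the monotonicity of convergence polygons on a disc (see \cite{Kedlaya}).

\begin{lem}\label{positivity}
Let $x\in S$ be a vertex of an edge $e$. Assume that the complement in $X$ of the branch $e$ at $x$ is a closed disc which does not meet $Z$. Then, at $x$,
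\begin{enumerate}
\item[$(i)$] $\partial_eH_j\geq j$ for every $j$ such that $s_j>0$ on $e$;
\item[$(ii)$] $\partial_eH_n\geq\codim V^{G_e}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on the number of vertices in the disc. Let $v$ be another edge at $x$. The lemma holds at the other end of $v$, and the $H_j$ are affine on $v$. So $o_v^j\geq0$ for every corner $j$, and \eqref{corner} gives
\[
\partial_eH_j=j+\sum_{v\neq e}o_v^j\geq j .
\]

For a branch $v$ at $x$, put $\delta_v=\dim V^P-\dim V^{G_v}$, so that $\codim V^{G_v}=m+\delta_v$. For an edge $v\neq e$, statement $(ii)$ and \eqref{derivative} give $o_v^m\geq\delta_v+\Sw_v(\F^0_x)$. The sheaf $\F^0_x$ is unramified along the branches outside $\Gamma$, by \ref{radial}.

We apply the Grothendieck-Ogg-Shafarevich formula \cite{Raynaud} to the direct image of $\F^0_x$ on $C_x\simeq\mathbb{P}^1$. Its $H^0$ and $H^2$ are the invariants and the coinvariants of $V^P$. Both have dimension at most $\dim V^{G_e}$, because $G_e$ is an extension of a cyclic group by a $p$-group. Hence
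\[
2\dim V^P-\sum_v(\delta_v+\Sw_v(\F^0_x))\leq2(\dim V^P-\delta_e),
\]
where the sum includes $v=e$. It follows that
\[
\partial_eH_n=m+\sum_{v\neq e}o_v^m+\Sw_e(\F^0_x)\geq m+\delta_e,
\]
which is $(ii)$.

Let $m'$ be the number of slopes which are positive on $e$. Then $m'\leq\codim V^{G_e}$ and $H_{m'}=H_n$ on $e$. So $\partial_eH_j\geq j$ holds for $j=m'$ and for all corners. By concavity, it holds for all $j\leq m'$.
\end{proof}

\section{Proof of Theorem \ref{main}.}\label{Proof}

\subsection{}\label{prune}
We first treat a projective curve. We fix $i$ and look for $A_i$ representing $\mathrm{e}_i^p$ everywhere. If $s_i$ is identically zero, we take $A_i=0$. If $G$ is abelian, we take the $p$-th power of the form given by \ref{projdescent}. We exclude these cases. In particular, $Z\neq\emptyset$ or $g(X)\geq2$.

Suppose that a vertex $x$ of genus $0$ lies on a single edge $e$, that $e$ is not a leg, that $s_i=0$ on $e$, and that $\partial_eH_i<i$ at $x$. We then delete $x$ and $e$. Repeating this as long as possible, we obtain a skeleton $\Gamma'\subset\Gamma$ with vertex set $S'$.

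It is enough to represent $\mathrm{e}_i^p$ at the points of $S'$. Indeed, let $x$ and $e$ be deleted, let $x^+$ be the other vertex of $e$, and let $\delta$ be the length of $e$. If $A$ is regular outside $Z$ and represents $\mathrm{e}_i^p$ at $x^+$, the maximum principle on the disc containing $x$ gives
\[
\|A\|_x\leq e^{p(H_i(x^+)-i\delta)}\leq e^{pH_i(x)}.
\]
As $s_i(x)=0$, this is \eqref{rep} at $x$. So $A$ represents $\mathrm{e}_i^p$ on $S$, and \ref{vertices} applies.

\begin{lem}\label{laplacian}
For $x\in S'$, let $\kappa(x)$ be $2g(C_x)-2$ plus the valence of $x$ in $\Gamma'$. Then
\[
\sum_{e}\partial_e\Phi\geq-(pi-1)\kappa(x),
\]
where $e$ runs through the edges of $\Gamma'$ at $x$.
\end{lem}

\begin{proof}
Let $j$ be a corner. For the branches $v$ outside $\Gamma'$, we have $o_v^j\geq0$ by \ref{radial} and \ref{positivity}. So \eqref{corner} gives $\sum_e\partial_eH_j\geq-j\kappa(x)$. By concavity, this holds for all $j\leq m$. If $\kappa(x)\geq0$, it also holds for $j>m$, because $\partial_es_k\geq0$ for $k>m$. The lemma follows in this case.

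If $\kappa(x)<0$, then $x$ has genus $0$ and lies on a single edge $e$ of $\Gamma'$, so $\kappa(x)=-1$. If $s_i>0$ on $e$, we apply \ref{positivity} $(i)$ to $i-1$ and $i$. Otherwise $e$ is not a leg, since $s_i$ would then vanish on $\Gamma$ and hence everywhere. As $e$ was not deleted, $\partial_e\Phi=p\,\partial_eH_i\geq pi$.
\end{proof}

\subsection{}\label{pieces}
For $x\in S'$, put $\varepsilon_x=\alpha_y^p$ if $s_i(x)>0$, and $\varepsilon_x=0$ otherwise. Then $\varepsilon_x$ represents $\mathrm{e}_i^p$ at $x$. Let $U_x$ be the component containing $x$ of the complement of $Z\cup(S'-\{x\})$. If $s_i(x)>0$, no deleted edge ends at $x$, and the component above $U_x$ containing $y$ has stabilizer $G_y$. So in all cases $\varepsilon_x$ descends to a holomorphic form on $U_x$.

For an edge $e$ of $\Gamma'$, we similarly descend $\alpha_e^p$ to a form $\varepsilon_e$ on the corresponding annulus or punctured disc if $s_i>0$ on $e$. Otherwise we put $\varepsilon_e=0$. We have $\|\varepsilon_e\|\leq e^{pH_i}$ on $e$. At a vertex $x$ of $e$, the limit of the norm along $e$ satisfies
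\begin{equation}\label{jump}
\|\varepsilon_x-\varepsilon_e\|_x\leq e^{\Phi(x)} .
\end{equation}
If $s_i(x)>0$, this is \ref{trace} $(ii)$. If $s_i(x)=0$, it holds because $\Phi(x)=pH_i(x)$.

We apply \ref{test} to $S'$ and the $\varepsilon_x$, with $q=p$.

\begin{lem}\label{maximum}
If $u$ is small, then $\|u\|_x\,e^{\Phi(x)}<1$ for all $x\in S'$. Moreover, $\|u\|e^{pH_i}$ tends to $0$ along each leg.
\end{lem}

\begin{proof}
We may assume $u\neq0$. Near the end $\zeta$ of a leg, the derivative of $\log\|u\|+pH_i$ is at most
\[
-\lfloor p(i+\beta_i(\zeta))\rfloor+pi-1+p\beta_i(\zeta)<0 .
\]
This gives the second assertion.

The function $h=\log\|u\|+\Phi$ is convex on each edge of $\Gamma'$ and tends to $-\infty$ along the legs. So it attains its maximum $M$ at a vertex. Suppose that $M\geq0$, and let $x$ be a vertex with $h(x)=M$. By \eqref{small}, we have $|r_j|<e^{-\Phi(x)}\leq\|u\|_x$ whenever $x_j=x$. The polar parts of $u$ thus disappear in the reduction $\bar u$, and $\ord_v\bar u\geq0$ for every branch $v$ outside $\Gamma'$. By \eqref{slopeformula},
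\[
\sum_e\partial_e\log\|u\|\geq(pi-1)\kappa(x).
\]

With \ref{laplacian}, this gives $\sum_e\partial_eh\geq0$. Since $h$ is maximal at $x$, all the $\partial_eh$ vanish. By convexity, $h$ is constant on the edges at $x$. Hence $h=M$ on the connected graph $\Gamma'$.

There is then no leg, so $g(X)\geq2$. Moreover, $u$ has at least as many zeros as poles in every component of $X-\Gamma'$. This contradicts $\deg\operatorname{div}(u)=(1-pi)(2g(X)-2)<0$.
\end{proof}

\subsection{}\label{residues}
Let $u$ be small. For a vertex $x$ of an edge $e$, let $\Res_{x,e}$ be the residue on the corresponding annulus or punctured disc, for a coordinate whose absolute value decreases away from $x$. We apply the residue theorem on $U_x$ (see \cite{Coleman}). It holds in any characteristic: one embeds $U_x$ in a projective curve by filling in its ends, and approximates by rational forms. For the $1$-form $u\varepsilon_x$, it reads
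\[
\sum_{x_j=x}r_jc_j+\sum_e\Res_{x,e}(u\varepsilon_x)=0 .
\]

The residues of $u\varepsilon_e$ at the two ends of a finite edge cancel. On a leg, the residue of $u\varepsilon_e$ is zero by \ref{maximum}. Summing over $x\in S'$, we get
\[
\sum_jr_jc_j=-\sum_{x,e}\Res_{x,e}\bigl(u(\varepsilon_x-\varepsilon_e)\bigr).
\]
The absolute value of a residue is at most the norm of the form at any point of the edge. By \eqref{jump} and \ref{maximum}, each term on the right has absolute value $<1$.

Proposition \ref{duality} and \ref{prune} now give $A_i$. In view of \ref{represent}, Theorem \ref{main} holds for projective curves.

\begin{lem}\label{embedding}
Let $f:Y\to X$ be as in {\rm\ref{setting}}, with $X$ affinoid. Then $Y$ is a $G$-stable affinoid domain of a projective curve $\widehat Y$ with an action of $G$.
\end{lem}

\begin{proof}
By \cite{vdP,FM}, $X$ is an affinoid domain of a projective curve $X_0$, and the ring $\mathcal{R}$ of rational functions without poles on $X$ is dense in $\cO(X)$. Let $\vartheta\in\cO(Y)$ generate the extension of fraction fields. Let $F$ be its minimal polynomial and $\Delta\neq0$ its discriminant.

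The ring $\mathcal{R}$ surjects onto the finite-dimensional space $\cO(X)/\Delta^2$, so it is dense in each coset of $\Delta^2\cO(X)$. We can thus choose a monic polynomial $F_1=F+\Delta^2F_2$ with coefficients in $\mathcal{R}$, where $F_2$ is arbitrarily small and $\deg F_2<\deg F$. As $F'(\vartheta)$ divides $\Delta$ in $\cO(Y)$, Newton's method gives a root $\vartheta_1\in\cO(Y)$ of $F_1$ close to $\vartheta$. Its conjugates under $G$ are distinct.

These conjugates generate a finite extension of $K(X_0)$, on which $G$ acts faithfully. Let $\widehat Y$ be the corresponding curve. The fraction field of $\cO(Y)$ is a factor of $K(\widehat Y)\otimes_{K(X_0)}\operatorname{Frac}\cO(X)$. By normality, $Y$ is a connected component of the inverse image of $X$ in $\widehat Y$.
\end{proof}

\subsection{}
If $X$ is affinoid, we apply the projective case to $\widehat Y\to\widehat Y/G$ and restrict the forms to $X=Y/G$. The invariants at the points of $X$ and the branch points in $X$ are unchanged. This completes the proofs of Theorems \ref{main} and \ref{descent}. It also extends \eqref{derivative} to affinoid curves.

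For Corollary \ref{disc}, write $A_i=g_i\,d\xi^{pi}$ with $g_i\in K\{\xi\}$. Changing $g_i$ by a series of norm $<1$ does not affect \eqref{rep}, so we may take $g_i$ to be a polynomial. We have $\|d\xi\|_{x_{a,t}}=e^{-t}$. Comparing the norms of the two sides of \eqref{equiv} at the radius $e^{pr}$ gives \eqref{discformula} for $r>0$, and the case $r=0$ follows by continuity. For $g_i\neq0$, the function $\log|g_i|_{x_{a,t}}$ is a maximum of finitely many non-increasing affine functions of $t$. The remaining assertions follow.

\begin{rem}\label{bidisc}
In dimension two, the Swan conductor need not be of the form $N^{-1}\log\max(1,\|A_1\|,\dots,\|A_l\|)$ for any $N>0$ and any holomorphic symmetric forms $A_j$. Assume that $K$ has characteristic $p$. On the unit bidisc with coordinates $\xi,\xi'$, consider the sheaf defined by $W^p-W=c\xi$, with $|c|>1$.

Let $g$ be a polynomial in $\xi'$ of norm $\leq1$, and let $\rho\in|K^\times|$ satisfy $\rho|c|<1$. At the Gauss point $|\xi-g^p|=\rho$, $|\xi'|=1$, the sheaf is also defined by $W^p-W=c^{1/p}g$. Its Swan conductor is $0$ if $g$ is constant, and $p^{-1}\log|c|$ if $g=\xi'$. At this point, $d\xi$ and $d\xi'$ are orthogonal, of norms $\rho$ and $1$.

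Suppose that the $A_j$ exist. Taking all constant $g$ shows that the coefficient of the pure power of $d\xi'$ in $A_j$ is bounded by $1$ on the bidisc. For $g=\xi'$ and $\rho$ small, we then get $\|A_j\|\leq1$ for all $j$, a contradiction.
\end{rem}

\end{document}
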